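\documentclass[twocolumn,prl,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\stmt}[2]{\par\smallskip\noindent\textbf{#1.} \textit{#2}\par\smallskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\par\smallskip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{Exact limits set by quasi-normal modes on transmission eigenchannels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements and simulations indicate that weakly transmitting eigenchannels are built from modes far from resonance. Here we determine exactly which transmission eigenvalues $\tau_n$ a passive medium can have when the frequencies $\omega_m$ and linewidths $\Gamma_m$ of its modes are given. Each eigenchannel is assigned the angle $\arcsin\sqrt{\tau_n}$ and each mode the angle $\arctan(\Gamma_m/2|\omega-\omega_m|)$. Without direct transmission, a set of eigenvalues is possible if and only if, for every $k$, the channel angles other than the $k$ largest sum to no more than the mode angles other than the $k$ largest. This holds at any modal overlap, and every allowed set occurs in a lossless reciprocal system. We also find all possible pairs of eigenvalue sets at two frequencies, and the greatest rate at which the speckle pattern of an eigenchannel can change with frequency.
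\end{abstract}
\maketitle

The fraction of a wave that crosses a disordered sample depends strongly on the shape of the incident wavefront. The possibilities are collected in the transmission matrix (TM) $t$, which connects the $N$ channels on one side of the sample to the $N$ channels on the other. Its singular value decomposition, $tV_n=\sqrt{\tau_n}\,U_n$, gives the incident and transmitted patterns $V_n$ and $U_n$ of the eigenchannels and the transmission eigenvalues $\tau_1\ge\dots\ge\tau_N$. These range from nearly unity to exponentially small values, and they govern both conductance and wavefront control \cite{Dorokhov,Beenakker,Rotter}.

The same sample has a discrete set of quasi-normal modes, each with a central frequency and a linewidth. Shi and Genack connected the two descriptions by fitting the TM to a sum of modal terms of rank one \cite{Shi}. In microwave measurements and simulations of localized waves, they found that the first eigenchannel draws on the modes nearest to resonance, while weaker eigenchannels draw on more distant modes whose contributions partly cancel. They used this to account qualitatively for the spread of the $\tau_n$ and for the broader spectral correlation of weak eigenchannels.

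The modal sum does not directly yield a quantitative law. When modes overlap, a single term can be much larger than unity, and flux is conserved only through cancellation \cite{Shi,Davy18,Davy19}. Later work has reconstructed the scattering matrix when the modal fields are known as well as the frequencies \cite{Alpeggiani}, parametrized the couplings allowed in coupled-mode theory \cite{Beutel}, and resolved eigenchannels into interfering waveguide modes \cite{Kurtz}. Passivity is known to constrain transmission, reflection and absorption eigenvalues jointly \cite{Guo}, and causality limits the suppression of singular values over a band \cite{Han}. The closest general limit imposed by the modes themselves is, to our knowledge, that of Zhang, Hsu and Miller \cite{Zhang}: $M$ resonances transmit at most $M$ channels. It takes no account of how far the modes are from resonance.

In this Letter, we find the complete set of restrictions that the complex frequencies of the modes place on the transmission eigenvalues at one frequency and at two frequencies. The restrictions are linear inequalities between angles, and they are both necessary and sufficient. We also give the sharp limit on the rate at which an eigenchannel decorrelates. No statistical model or small parameter is involved. Complete proofs are given in the Supplementary Material.

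We fix $M$ distinct poles $z_m=\omega_m-i\Gamma_m/2$ with $\Gamma_m>0$ and consider
\begin{equation}
t(\omega)=t_\infty+\sum_{m=1}^M\frac{R_m}{\omega-z_m},\qquad \mathrm{rank}\,R_m\le1 .
\label{tm}
\end{equation}
The constant $t_\infty$ describes direct transmission. For $t_\infty=0$ this is the expansion of Ref.~\cite{Shi}. We call $t$ \emph{passive} if $\tau_1\le1$ at all real frequencies. This allows absorption, broken reciprocity and incomplete measurement of the channels. We call $t$ \emph{lossless} if it is the lower left block of a $2N\times2N$ scattering matrix $S(\omega)$ that is unitary for real $\omega$ and has the form (\ref{tm}), with a nonzero residue at every $z_m$. It is lossless and \emph{reciprocal} if, in addition, $S^T=S$.

Eigenchannels and modes are described by angles in $[0,\pi/2]$,
\begin{equation}
\phi_n=\arcsin\sqrt{\tau_n},\qquad
\theta_m=\arctan\frac{\Gamma_m}{2|\omega-\omega_m|}.
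\label{angles}
\end{equation}
Thus $\sin^2\theta_m$ is the Lorentzian line of mode $m$ with unit height. We number the modes so that $\theta_1\ge\theta_2\ge\cdots$ and write
\begin{equation}
\Theta_k=\sum_{m>k}\theta_m
\label{tail}
\end{equation}
for the angle that remains when the $k$ most resonant modes are left out.

\stmt{Theorem 1}{Fix the poles and a real frequency $\omega$. A list $\pi/2\ge\phi_1\ge\dots\ge\phi_N\ge0$ occurs at $\omega$ for a passive TM with $t_\infty=0$ if and only if
\begin{equation}
\sum_{n>k}\phi_n\le\Theta_k,\qquad k=0,\dots,N-1 .
\label{one}
\end{equation}
Every such list occurs for a lossless reciprocal TM.}

The necessity of Eq.~(\ref{one}) comes from replacing the modal sum by a product of unitary factors, one for each mode \cite{Potapov,Dewilde}. Let the factors be included one at a time, beginning with the most resonant mode. The $m$th factor changes $t$ by a matrix of rank at most one, so at most $m$ channels transmit after it is included. It also moves the channel angles by a total of at most $\theta_m$. If $a_n^m$ is the change it produces in $\phi_n$, then
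\begin{equation}
\phi_n=\sum_{m\ge n}a_n^m,\qquad \sum_n|a_n^m|\le\theta_m .
\label{makeup}
\end{equation}
Summing over $n>k$ gives Eq.~(\ref{one}). Equation (\ref{makeup}) is an exact counterpart of the modal makeup observed in Ref.~\cite{Shi}. In this decomposition the $n$th eigenchannel receives nothing from the $n-1$ most resonant modes, and each contribution is limited by detuning and linewidth alone, however large the residues $R_m$ may be. The converse shows that no further restriction exists. It plays the role for resonances that the Schur--Horn theorem plays for Hermitian matrices \cite{Marshall}.

Several optimal bounds follow. The largest possible value of $\tau_n$ is $\sin^2\phi_n^{\max}$, where
\begin{equation}
\phi_n^{\max}=\min\left\{\frac\pi2,\ \min_{0\le k<n}\frac{\Theta_k}{n-k}\right\}.
\label{max}
\end{equation}
Indeed, Eq.~(\ref{one}) gives $(n-k)\phi_n\le\Theta_k$, and it is satisfied by the list with $n$ entries equal to $\phi_n^{\max}$ and the rest zero. Since $\Theta_k\ge\Theta_0-k\pi/2$, the largest possible number of perfectly transmitting channels is
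\begin{equation}
N_{\rm open}=\min\left\{N,\ \left\lfloor\frac2\pi\sum_m\arctan\frac{\Gamma_m}{2|\omega-\omega_m|}\right\rfloor\right\}.
\label{open}
\end{equation}
For example, $M\le N$ modes, each detuned by half its linewidth, can fully open $\lfloor M/2\rfloor$ channels and no more. The rank bound of Ref.~\cite{Zhang}, which is the single inequality $k=M$, would allow $M$.

Equation (\ref{max}) also shows how much of the spread of the eigenvalues is forced by detuning. Take an even number $M$ of modes with spacing $\Delta$, common width $\Gamma$ and Thouless number $\delta=\Gamma/\Delta\le1$, and place $\omega$ at the center of the ladder. Then $\theta_{2j-1}=\theta_{2j}=\arctan[\delta/(2j-1)]$. The inner minimum in Eq.~(\ref{max}) lies between $\Theta_{n-1}/n$ and $\Theta_0/n$. Using $\pi x/4\le\arctan x\le x$ for $0\le x\le1$, we obtain, for $n\le M$,
\begin{equation}
\frac{\pi\delta}{4n}\ln\frac Mn\le\min_{k<n}\frac{\Theta_k}{n-k}\le\frac\delta n\,(2+\ln M).
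\end{equation}
Up to logarithms, this spectrum forces $\tau_n$ to fall as $(\delta/n)^2$ and forces nothing faster. An exponential fall with $n$, as is found for localized waves, must therefore come from the strengths, patterns and phases of the residues.

Modes that barely transmit may be omitted from $\Theta_k$ with a controlled error. Let $\epsilon$ be the sum of the peak amplitudes $2\|R_m\|/\Gamma_m$ of the omitted modes. The rest of the sum is passive after division by $1+\epsilon$. Equation (\ref{one}) then holds for the retained modes alone, with $\sqrt{\tau_n}$ replaced by $(\sqrt{\tau_n}-\epsilon)_+/(1+\epsilon)$. Here $x_+=\max(x,0)$.

We turn to the variation of the eigenchannels with frequency, and now allow any $t_\infty$. For two distinct frequencies, let $\theta_m\in(0,\pi/2]$ be the angle between the lines that join $z_m$ to $\omega$ and to $\omega'$,
\begin{equation}
\sin\theta_m=\frac{\Gamma_m|\omega-\omega'|}{2|\omega-z_m||\omega'-z_m|}.
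\label{theta2}
\end{equation}
This reduces to Eq.~(\ref{angles}) for $\omega'=\infty$. We again order the $\theta_m$ and define $\Theta_k$ by Eq.~(\ref{tail}).

\stmt{Theorem 2}{Fix the poles and $\omega\ne\omega'$, with $\omega'=\infty$ allowed. Two ordered lists $\phi$ and $\phi'$ in $[0,\pi/2]^N$ occur at $\omega$ and $\omega'$ for the same passive TM if and only if
\begin{equation}
\sum_{n=1}^{N-k}\left[(\phi_{n+k}-\phi'_n)_++(\phi'_{n+k}-\phi_n)_+\right]\le\Theta_k
\label{two}
\end{equation}
for $k=0,\dots,N-1$. Every such pair occurs for a lossless TM.}

The possible pairs thus form a convex polytope. The $k$ dominant modes can shift the list of eigenvalues by at most $k$ places, and any further change must be supplied by the other modes. With $\omega'=\infty$, Theorem 2 gives the possible eigenvalues for any prescribed direct transmission.

Let $\rho=\sum_m\rho_m$, with $\rho_m=\Gamma_m/(2\pi|\omega-z_m|^2)$, be the density of states. The interval between $\omega$ and $\omega'$ subtends the angle $\pi|\int_\omega^{\omega'}\rho_m|$ at $z_m$, and $\theta_m$ does not exceed this angle. The case $k=0$ of Eq.~(\ref{two}) therefore gives
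\begin{equation}
\sum_{n=1}^N|\phi_n-\phi'_n|\le\pi\left|\int_\omega^{\omega'}\rho\,d\tilde\omega\right| .
\label{speed}
\end{equation}
All the eigenchannels together move by at most $\pi$ per state. For $N=1$ this is an integrated Bernstein--Szeg\H{o} inequality for rational functions \cite{Borwein}. Delay times have also been used to bound the speed of $S$ in operator norm \cite{Limits}.

The decorrelation of a transmitted pattern is measured by the rate $v_n\ge0$ defined by
\begin{equation}
|U_n^\dagger(\omega)U_n(\omega+\epsilon)|^2=1-v_n^2\epsilon^2+o(\epsilon^2).
\end{equation}

\stmt{Theorem 3}{Let $t$ be passive, $N\ge2$, and let $\tau_n$ be nondegenerate at $\omega$. Then $v_n\le\pi\rho(\omega)\kappa_n$, where
\begin{equation}
\kappa_n=\max_{j\ne n}\frac{\sqrt{\max(\tau_n,\tau_j)\,[1-\min(\tau_n,\tau_j)]}}{|\tau_n-\tau_j|}.
\label{kappa}
\end{equation}
For any poles and any such eigenvalues, equality holds for some lossless TM.}

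For well separated small eigenvalues, $\kappa_n\approx\tau_n^{-1/2}$. The spectrum of modes thus permits weak eigenchannels to decorrelate faster than strong ones. The slower decorrelation found on average in random samples \cite{Shi,Shi15} reflects the statistics of the modal patterns and cannot follow from the poles and flux conservation alone.

These statements concern individual samples and do not give ensemble averages. The systems that attain the bounds are networks of coupled resonances, and we do not claim that they can be built in a prescribed geometry. When many broad modes contribute, Eq.~(\ref{one}) may hold for every list. The poles then place no restriction at a single frequency, although Eq.~(\ref{two}) still restricts nearby frequencies. Finally, the systems constructed for Theorems 2 and 3 need not be reciprocal. An example in the Supplementary Material shows that, with direct transmission, lossless reciprocal systems do not always fill the polytope.

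In conclusion, we have determined all the transmission eigenvalues that are compatible with a given spectrum of modes, at one frequency and at two. The link between weak eigenchannels and remote modes becomes a set of $N$ inequalities that cannot be improved. They give the largest value of each eigenvalue and the largest number of open channels, and they separate the properties of eigenchannels that are forced by the spectrum from those that depend on the modal fields.

\begin{thebibliography}{99}
\bibitem{Dorokhov} O. N. Dorokhov, Solid State Commun. \textbf{51}, 381 (1984).
\bibitem{Beenakker} C. W. J. Beenakker, Rev. Mod. Phys. \textbf{69}, 731 (1997).
\bibitem{Rotter} S. Rotter and S. Gigan, Rev. Mod. Phys. \textbf{89}, 015005 (2017).
\bibitem{Shi} Z. Shi and A. Z. Genack, \emph{Modal makeup of transmission eigenchannels}, arXiv:1406.3673.
\bibitem{Davy18} M. Davy and A. Z. Genack, Nat. Commun. \textbf{9}, 4714 (2018).
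\bibitem{Davy19} M. Davy and A. Z. Genack, arXiv:1905.08301.
\bibitem{Alpeggiani} F. Alpeggiani, N. Parappurath, E. Verhagen, and L. Kuipers, Phys. Rev. X \textbf{7}, 021035 (2017).
\bibitem{Beutel} M. Beutel, M. Zhou, and S. Fan, arXiv:2611.25181.
\bibitem{Kurtz} I. Kurtz, Y. Huang, Z. Shi, and A. Z. Genack, arXiv:2601.07971.
\bibitem{Guo} C. Guo and S. Fan, arXiv:2410.04565.
\bibitem{Han} N. Han, R. Zhao, S. Yang, M. Li, H. Chen, and Y. Yang, arXiv:2608.10427.
\bibitem{Zhang} H. Zhang, C. W. Hsu, and O. D. Miller, Optica \textbf{6}, 1321 (2019); arXiv:1810.02727.
\bibitem{Potapov} V. P. Potapov, Trudy Moskov. Mat. Obshch. \textbf{4}, 125 (1955).
\bibitem{Dewilde} P. Dewilde, V. Belevitch, and R. W. Newcomb, J. Franklin Inst. \textbf{291}, 387 (1971).
\bibitem{Marshall} A. W. Marshall, I. Olkin, and B. C. Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. (Springer, 2011).
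\bibitem{Borwein} P. Borwein, T. Erd\'elyi, and J. Zhang, J. London Math. Soc. \textbf{50}, 501 (1994); P. Borwein and T. Erd\'elyi, Mathematika \textbf{43}, 413 (1996).
\bibitem{Limits} \emph{Physical Transport, Information and Resource Limits: An Operational Theory of Causality, Quantum Scattering and Photonic Realizability}, arXiv:2612.15710.
\bibitem{Shi15} Z. Shi and A. Z. Genack, Phys. Rev. B \textbf{92}, 184202 (2015).
\bibitem{Rosenblum} M. Rosenblum and J. Rovnyak, \emph{Hardy Classes and Operator Theory} (Oxford, 1985), Chap.~6.
\bibitem{Qiu} L. Qiu, Y. Zhang, and C.-K. Li, SIAM J. Matrix Anal. Appl. \textbf{27}, 507 (2005).
\bibitem{Horn} A. Horn and R. Steinberg, Pacific J. Math. \textbf{9}, 541 (1959).
\bibitem{Furtado} S. Furtado and C. R. Johnson, Linear Multilinear Algebra \textbf{49}, 243 (2001).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
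\begin{center}
{\large\bf Supplementary Material\\ Exact limits set by quasi-normal modes on transmission eigenchannels}
\end{center}

\section{Factorization of a Passive Transmission Matrix}

For a vector $y$ that is either a unit vector or zero, we write
\begin{equation}
G(\psi,y)=e^{2i\psi yy^\dagger}=I+(e^{2i\psi}-1)\,yy^\dagger .
\end{equation}
An \emph{isometry} will mean a $2N\times N$ matrix $F=\binom rt$ with $F^\dagger F=I$. Its \emph{angles} are the $\phi_n$ of its lower block, and they depend only on the range of $F$. By the cosine-sine decomposition there are orthonormal bases with $tV_n=\sin\phi_n\,U_n$ and $rV_n=\cos\phi_n\,W_n$. The vectors
\begin{equation}
f_n=FV_n=\binom{\cos\phi_n\,W_n}{\sin\phi_n\,U_n},\qquad
g_n=\binom{-\sin\phi_n\,W_n}{\cos\phi_n\,U_n}
\label{fg}
\end{equation}
form an orthonormal basis of $\mathbb C^{2N}$.

The lossless embedding and the factorization in this section are classical tools of network theory \cite{Potapov,Dewilde}. We derive them in the form needed here.

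Let $t$ be passive. Choose successively $K_m(\omega)=I-Q_m+(\omega-z_m)Q_m$, where $Q_m$ is an orthogonal projector of rank one such that the residue $R$ of $tK_1\cdots K_{m-1}$ at $z_m$ satisfies $R(I-Q_m)=0$. This is possible because $R$ has rank at most one. With $K=K_1\cdots K_M$, the matrix $tK$ is a polynomial, and $K^{-1}$ has only simple poles, at the $z_m$, with residues of rank one.

The matrix Fej\'er--Riesz theorem states that an $N\times N$ matrix polynomial that is positive semidefinite on the real axis equals $X^\dagger X$ there, for some $N\times N$ matrix polynomial $X$ \cite{Rosenblum}. Apply it to $K^\dagger K-(tK)^\dagger(tK)$ and set $r=XK^{-1}$. Then $F=\binom rt=\binom{X}{tK}K^{-1}$ is an isometry for real $\omega$. Its poles are simple, lie among the $z_m$, and have residues of rank one.

We claim that, for any ordering of the modes,
\begin{equation}
F(\omega)=B_1(\omega)\cdots B_M(\omega)F_\infty,\qquad
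B_m=I+(b_m-1)\,x_mx_m^\dagger,\qquad
b_m=\frac{\omega-z_m^*}{\omega-z_m},
\label{prod}
\end{equation}
where $F_\infty$ is a constant isometry and each $x_m$ is a unit vector or zero. If $F$ has no pole at $z_1$, take $x_1=0$. Otherwise let $x_1$ span the range of its residue. The identity $F(\omega^*)^\dagger F(\omega)=I$ holds for complex $\omega$, and its residue at $z_1$ gives $x_1^\dagger F(z_1^*)=0$. Hence $B_1^{-1}F=(I-x_1x_1^\dagger)F+b_1^{-1}x_1x_1^\dagger F$ is regular at both $z_1$ and $z_1^*$. It is still an isometry on the real axis, and its other residues have rank at most one. After $M$ such steps we have a rational function without finite poles that is bounded on the real axis. It is constant, which proves Eq.~(\ref{prod}).

Define $\psi_m\in(0,\pi)$ by $e^{2i\psi_m}=b_m(\omega)/b_m(\omega')$, with $b_m(\infty)=1$. Since $b_m=1-i\Gamma_m/(\omega-z_m)$, Eq.~(\ref{theta2}) says that $\theta_m=\min(\psi_m,\pi-\psi_m)$. The isometries
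\begin{equation}
F_m=B_1(\omega)\cdots B_m(\omega)\,B_{m+1}(\omega')\cdots B_M(\omega')F_\infty
\end{equation}
lead from $F_0=F(\omega')$ to $F_M=F(\omega)$, and
\begin{equation}
F_m=G(\psi_m,y_m)F_{m-1},\qquad y_m=B_1(\omega)\cdots B_{m-1}(\omega)\,x_m .
\label{chain}
\end{equation}

Conversely, let an isometry $F_0$ and unit vectors $y_1,\dots,y_M$ be given. Equation (\ref{chain}) determines the $x_m$ recursively. Put $S=B_1\cdots B_MS_\infty$, with the unitary matrix $S_\infty$ chosen so that the first $N$ columns of $S(\omega')$ form $F_0$. The first $N$ columns of $S(\omega)$ then form $F_M$. The residues of $S$ have rank at most one, and none vanishes because $\det S=\det S_\infty\prod_mb_m$. Thus every chain (\ref{chain}) with unit vectors is realized by a lossless TM with the prescribed poles.

\section{Necessity of the Inequalities}

For an ordered list $\alpha$ of angles, let $\nu_\alpha(s)$ be the number of entries greater than $s$. For two lists put $\xi=\nu_\beta-\nu_\alpha$. The number of indices $n$ with $\alpha_n\le s<\beta_{n+k}$ is $(\xi(s)-k)_+$. Integrating this over $s$, and adding the same identity with the lists exchanged, gives
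\begin{equation}
d_k(\alpha,\beta)\equiv\int_0^{\pi/2}(|\xi(s)|-k)_+\,ds
=\sum_{n=1}^{N-k}\left[(\beta_{n+k}-\alpha_n)_++(\alpha_{n+k}-\beta_n)_+\right].
\label{dk}
\end{equation}
Equation (\ref{two}) thus reads $d_k(\phi',\phi)\le\Theta_k$. It is trivially true for $k\ge N$. We call the passage from $\alpha$ to $\beta$ a \emph{step} if $|\xi|\le1$ everywhere. Its \emph{length} is $d_0=\sum_n|\beta_n-\alpha_n|$.

The length estimate in the next lemma is an instance of known inequalities for principal angles \cite{Qiu}. We give a direct proof.

\stmt{Lemma 1}{For $0\le\theta\le\pi/2$, the angles of $F$ and of $G(\pm\theta,y)F$ differ by a step of length at most $\theta$.}

\pf The lower blocks differ by a matrix of rank at most one. Their singular values therefore interlace, which gives $|\xi|\le1$.

Now follow $F(u)=G(\pm u,y)F$ for $0\le u\le\theta$. The eigenvalues and eigenvectors of $t^\dagger t$ may be chosen analytic in $u$. Except at finitely many $u$, each nonconstant branch has $0<\phi_n<\pi/2$. First-order perturbation theory then gives $d\sin\phi_n/du=\mathrm{Re}\,U_n^\dagger\dot tV_n$ and $d\cos\phi_n/du=\mathrm{Re}\,W_n^\dagger\dot rV_n$, so that $\dot\phi_n=\mathrm{Re}\,g_n^\dagger\dot FV_n$. Since $\dot F=\pm2iyy^\dagger F$,
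\begin{equation}
\sum_n|\dot\phi_n|\le2\sum_n|g_n^\dagger y|\,|f_n^\dagger y|\le\sum_n\left(|g_n^\dagger y|^2+|f_n^\dagger y|^2\right)\le1 .
\end{equation}
The branches move by a total of at most $\theta$, and putting them in order cannot increase this distance.\epf

Apply Lemma 1 to each link of Eq.~(\ref{chain}), using $G(\pi-\theta,y)=G(-\theta,y)$. We obtain $\nu_\phi-\nu_{\phi'}=\sum_m\xi_m$ with $|\xi_m|\le1$ and $\int|\xi_m|\,ds\le\theta_m$. Hence $(|\nu_\phi-\nu_{\phi'}|-k)_+\le\sum_{m>k}|\xi_m|$, and integration gives Eq.~(\ref{two}).

Equation (\ref{one}) is the case $\omega'=\infty$, $\phi'=0$. In this case the lower block of $F_m$ has rank at most $m$. Defining $a_n^m$ as the change in the $n$th angle from $F_{m-1}$ to $F_m$ gives Eq.~(\ref{makeup}).

\section{Lossless Systems with Prescribed Eigenvalues}

We first divide the required change of angles into steps, by a continuous version of the greedy construction of Gale and Ryser \cite{Marshall}. We then realize each step with one mode.

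\stmt{Lemma 2}{Let $\theta_1\ge\dots\ge\theta_M\ge0$ and $d_k(\alpha,\beta)\le\Theta_k$ for all $k\ge0$. Then $\alpha$ can be carried to $\beta$ in $M$ steps, the $m$th of length at most $\theta_m$.}

\pf We use induction on $M$. For $M=0$ we have $d_0=0$ and $\alpha=\beta$. For $M\ge1$ it suffices to find a step of length at most $\theta_1$ from $\alpha$ to a list $\gamma$ with $d_k(\gamma,\beta)\le\Theta_{k+1}$ for all $k$.

For $j\ge1$, let $E_j=\{s:|\xi(s)|\ge j\}$ and let $L_j$ be its measure. The function $a+\mathbf 1_{b-a\ge j}-\mathbf 1_{a-b\ge j}$ of two integers $a,b$ is nondecreasing in each and lies between them. Therefore $\nu_\alpha+\sgn(\xi)\mathbf 1_{E_j}$ is nonincreasing in $s$ and is the counting function of a list $\gamma^{(j)}$.

If $\theta_1\ge L_1$, take $\gamma=\gamma^{(1)}$. Then $d_k(\gamma,\beta)=d_{k+1}(\alpha,\beta)\le\Theta_{k+1}$.

Otherwise $L_{j+1}\le\theta_1<L_j$ for some $j$. Interpolate linearly, entry by entry, from $\gamma^{(j+1)}$ to $\gamma^{(j)}$. The counting function of each intermediate list lies between those of the two end lists. It thus equals $\nu_\alpha+\sgn(\xi)\mathbf 1_E$ with $E_{j+1}\subset E\subset E_j$. By continuity one of these lists, $\gamma$, has $|E|=\theta_1$. We have $|\nu_\beta-\nu_\gamma|=|\xi|-\mathbf 1_E$. For $k\ge j$ this gives $d_k(\gamma,\beta)=d_{k+1}(\alpha,\beta)\le\Theta_{k+1}$. For $k<j$ it gives $d_k(\gamma,\beta)=d_k(\alpha,\beta)-\theta_1\le\Theta_k-\theta_1\le\Theta_{k+1}$.\epf

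The next lemma is the standard converse of interlacing for unitary perturbations of rank one.

\stmt{Lemma 3}{Let $Y=\diag(e^{2i\eta_n})$ and $\eta'_n\ge\eta_n$. Suppose the open intervals $(\eta_n,\eta'_n)$ are disjoint subsets of $[-\pi/2,\pi/2]$ with total length $\ell\le\pi/2$. Then there is a real unit vector $x$ such that $G(\ell,x)Y$ has eigenvalues $e^{2i\eta'_n}$.}

\pf We may assume $\ell>0$. Set $x_n=0$ for the empty intervals and drop those indices. The remaining $\eta_n$ are distinct modulo $\pi$. For a real unit vector $x$,
\begin{equation}
\frac{\det[e^{2is}-G(\ell,x)Y]}{\det[e^{2is}-Y]}=e^{i\ell}\Big[\cos\ell-\sin\ell\sum_nx_n^2\cot(s-\eta_n)\Big].
\end{equation}
We need this to equal $e^{i\ell}\prod_n\sin(s-\eta_n')/\sin(s-\eta_n)$. Expansion in partial fractions gives
\begin{equation}
\prod_n\frac{\sin(s-\eta'_n)}{\sin(s-\eta_n)}=c_0-\sum_nc_n\cot(s-\eta_n),\qquad
c_n=\sin(\eta'_n-\eta_n)\prod_{j\ne n}\frac{\sin(\eta_n-\eta'_j)}{\sin(\eta_n-\eta_j)} .
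\end{equation}
The limits $s\to\pm i\infty$ give $c_0=\cos\ell$ and $\sum_{n\ge1}c_n=\sin\ell$. Each $c_n$ is nonnegative because $\eta_n$ lies in none of the other intervals. We may therefore take $x_n^2=c_n/\sin\ell$.\epf

\stmt{Lemma 4}{Let $F$ have angles $\alpha$, and let the passage from $\alpha$ to $\beta$ be a step of length $\ell\le\theta=\min(\psi,\pi-\psi)$. Then $G(\psi,y)F$ has angles $\beta$ for some unit vector $y$.}

\pf Put $(\eta_n,\eta'_n)=(\alpha_n,\beta_n)$ if $\beta_n\ge\alpha_n$, and $(\eta_n,\eta'_n)=(-\alpha_n,-\beta_n)$ otherwise. These intervals are disjoint because $|\xi|\le1$. Let $Y$ and $x$ be as in Lemma 3. After unitary changes of the incident, reflected and transmitted bases, we may assume $F=F_Y$, where
\begin{equation}
F_Y=\frac12\binom{Y+I}{Y-I}.
\end{equation}
For any unitary $Y$ with eigenvalues $e^{2i\eta_n}$, the lower block of $F_Y$ has singular values $|\sin\eta_n|$. With $y_0=2^{-1/2}\binom xx$ we have $G(\ell,y_0)F_Y=F_{G(\ell,x)Y}$, which has angles $\beta$.

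It remains to produce the same range with the phase $\psi$ in place of $\ell$. Since $\|F^\dagger y_0\|^2=1/2$, we can write $y_0=(f+g)/\sqrt2$, with unit vectors $f$ in the range of $F$ and $g$ orthogonal to it. Take $y=\cos\chi\,f+e^{i\varphi}\sin\chi\,g$. Both $G(\ell,y_0)$ and $G(\psi,y)$ fix the part of the range orthogonal to $f$, and both send $f$ to a unit vector in the span of $f$ and $g$. The coefficients of $g$ have moduli $\sin\ell$ and $\sin\theta\,|\sin2\chi|$, respectively. Choose $\chi$ to make these equal, and then $\varphi$ to make the two images of $f$ proportional.\epf

If Eq.~(\ref{two}) holds, take any $F_0$ with angles $\phi'$. Lemmas 2 and 4 give a chain (\ref{chain}) that ends at angles $\phi$, and the chain is realized by a lossless TM. This completes the proof of Theorem 2, and of Theorem 1 except for reciprocity.

\section{Reciprocal Systems}

The product $B_1\cdots B_MS_\infty$ is not symmetric in general, so reciprocity needs a separate argument. We first construct a suitable symmetric scattering matrix at the single frequency $\omega$. We then extend it to all frequencies with the prescribed poles. In this section $\omega'=\infty$, so that $\psi_m=\arg(z_m^*-\omega)$.

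For lists of length $M$, we write $\psi\prec\zeta$ if they have the same sum and, for each $k$, the sum of the $k$ largest entries of $\psi$ is at most that for $\zeta$. We call a unitary matrix $S_0$ \emph{compatible} with $\psi\in[0,\pi]^M$ if there is a list $\zeta\in[0,\pi]^M$ with $\psi\prec\zeta$ such that the eigenvalues of $S_0$ other than 1, with multiplicity, are the $e^{2i\zeta_j}$ with $0<\zeta_j<\pi$. Two properties follow from the definition. A matrix compatible with $\tilde\psi$ is compatible with every $\psi\prec\tilde\psi$. A direct sum of matrices, each compatible with a list, is compatible with the combined list.

\stmt{Lemma 5}{A product of the factors $G(\psi_m,y_m)$, $m=1,\dots,M$, with unit vectors $y_m$, is compatible with $\psi$.}

\pf Turn on the factors one after another, raising the phase $u$ of the $m$th from 0 to $\psi_m$. The eigenvalues $e^{2i\eta_j}$ start from $\eta_j=0$ and obey $d\eta_j/du=|y_m^\dagger q_j|^2$, where the $q_j$ are orthonormal eigenvectors. Thus no $\eta_j$ decreases, and their sum grows by $\psi_m$ in stage $m$.

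For $0<s<\pi$, let $c_m(s)$ count the passages of eigenvalues through $e^{2is}$ in stage $m$. Then $\int_0^\pi c_m\,ds=\psi_m$. Suppose $e^{2is}$ is not an eigenvalue at the start of the stage. The characteristic polynomial at $e^{2is}$ is a nonzero affine function of $e^{2iu}$, so it vanishes for at most one $u$. The eigenvalue is then simple, because the perturbation has rank one. Hence $c_m\le1$ for almost all $s$.

Let $\eta_j$ now denote the final values, and put $c=\sum_mc_m\le M$. For almost all $s$, $c(s)$ equals $\sum_j\lfloor\eta_j/\pi\rfloor$ plus the number of remainders $\eta_j\bmod\pi$ that exceed $s$. It is therefore the counting function of an ordered list $\zeta\in[0,\pi]^M$ whose entries in $(0,\pi)$ are the nonzero remainders. For any set $J$ of $k$ modes,
\begin{equation}
\sum_{j\le k}\zeta_j=\int_0^\pi\min(c,k)\,ds\ge\sum_{m\in J}\int_0^\pi c_m\,ds=\sum_{m\in J}\psi_m ,
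\end{equation}
with equality for $k=M$.\epf

\stmt{Lemma 6}{Let $\psi\in[0,\pi]^M$ and $\theta_m=\min(\psi_m,\pi-\psi_m)$. If $\phi$ satisfies Eq.~(\ref{one}), there is a symmetric unitary $2N\times2N$ matrix $S_0$, compatible with $\psi$, whose lower left block has singular values $\sin\phi_n$.}

\pf We use the fact that a symmetric unitary matrix is diagonalized by a real orthogonal matrix, and so has the form $VV^T$ with $V$ unitary.

(a) Suppose first that $\sum_n\phi_n=\Theta_0$. In the sequence of steps from $0$ to $\phi$ given by Lemma 2, the $m$th step must then have length exactly $\theta_m$, and no entry ever decreases. We follow the steps with two symmetric unitary $N\times N$ matrices $S_e$ and $S_o$, both initially $I$, keeping the eigenvalues of $S_eS_o^{-1}$ equal to $e^{2i\alpha_n}$ for the current list $\alpha$.

Write $S_o=V_0V_0^T$. The matrix $V_0^{-1}S_e(V_0^T)^{-1}$ is symmetric, unitary and similar to $S_eS_o^{-1}$. Diagonalizing it gives a unitary $V$ with $S_o=VV^T$ and $S_e=Ve^{2i\alpha}V^T$, where $\alpha$ is read as a diagonal matrix. Let $x$ be the real vector that Lemma 3 supplies for the $m$th step. Make the replacement
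\begin{equation}
S_e\to Ve^{i\alpha}G(\theta_m,x)e^{i\alpha}V^T\quad\text{if }\psi_m\le\pi/2,\qquad
S_o\to VG(-\theta_m,x)V^T\quad\text{if }\psi_m>\pi/2 .
\end{equation}
In either case the altered matrix remains symmetric and is multiplied on the left by a factor $G(\psi_m,y)$. The new $S_eS_o^{-1}$ is similar to $G(\theta_m,x)e^{2i\alpha}$, as required. After the last step, set
\begin{equation}
S_0=\frac12\begin{pmatrix}S_e+S_o&S_e-S_o\\ S_e-S_o&S_e+S_o\end{pmatrix}.
\end{equation}
This matrix is symmetric and unitarily equivalent to $S_e\oplus S_o$, so it is compatible with $\psi$ by Lemma 5. Its lower left block $(S_eS_o^{-1}-I)S_o/2$ has singular values $\sin\phi_n$.

(b) For the general case we use induction on $N$. As long as two entries of $\psi$ lie in $(0,\pi)$, raise the larger and lower the smaller at equal rates until one reaches $0$ or $\pi$. This ends after finitely many stages. Every list $\tilde\psi$ along the path satisfies $\psi\prec\tilde\psi$, so it suffices to construct $S_0$ for any one of them. The $\Theta_k$, computed with the modes reordered as needed, vary continuously. Stop at the first point, if there is one, at which one of the $N$ inequalities (\ref{one}) is an equality.

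If equality holds for $k=0$, use (a). If it holds for some $1\le k\le N-1$, separate the first $k$ channels and the modes $m\le k$ from the rest. The second group inherits its inequalities directly. Those of the first group follow by subtracting the equality. Both groups have fewer than $N$ channels, so we apply the induction hypothesis and take the direct sum.

If equality never occurs, the path ends with at most one nonzero $\theta_m$. Then $\Theta_1=0$, and the inequality $k=1$ cannot be strict. Hence $N=1$ and $\phi_1<\theta_1$. Take $S_0=G(\tilde\psi_1,x)$ with $x=(\cos\chi,\sin\chi)^T$ and $\sin\theta_1\sin2\chi=\sin\phi_1$. It is compatible with $\tilde\psi$, with $\zeta=\tilde\psi$.\epf

The extension to all frequencies rests on an inverse eigenvalue theorem. The majorization condition in it goes back to Horn and Steinberg \cite{Horn}, and the corresponding inverse problem for complex congruences was treated by Furtado and Johnson \cite{Furtado}. Reciprocity requires a real solution, which we obtain by a degree argument.

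\stmt{Lemma 7}{Let $\lambda_1,\dots,\lambda_M$ lie in the open upper half plane, with arguments $\psi\prec\zeta$. Suppose $\pi\ge\zeta_1\ge\dots\ge\zeta_M\ge0$, with at least one $\zeta_j$ in $(0,\pi)$, and put $D=\diag(e^{i\zeta_j})$. Then there is a real, symmetric, positive definite, tridiagonal matrix $P$ such that $DP$ has eigenvalues $\lambda_m$.}

\pf The case $M=1$ is trivial, so let $M\ge2$. Denote the diagonal entries of $P$ by $p_j$ and its off-diagonal entries by $\sqrt{w_k}$. Let $\mathcal P\subset\mathbb R^{2M-1}$ be the set of $(p,w)$ with all $w_k\ge0$ and $P$ positive definite. In (i)--(iii) we assume $\pi>\zeta_1>\dots>\zeta_M>0$.

Let $\Phi(p,w)$ be the characteristic polynomial of $DP$. It depends polynomially on $(p,w)$. It lies in the real affine space, of dimension $2M-1$, of monic polynomials of degree $M$ whose constant term is a real multiple of $\det D$. Let $\Omega$ consist of the polynomials whose roots lie in the open upper half plane and have arguments majorized by $\zeta$, with strict inequality for $k=1,\dots,M-1$. The set $\Omega$ is open in this space, because the sum of the arguments is fixed modulo $\pi$. It is connected, because we can move the arguments linearly to their mean and then move the moduli to 1. We show that the image of $\Phi$ contains $\Omega$.

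(i) \emph{Points with some $w_k=0$ do not map into $\Omega$.} If $DPq=\lambda q$, then
\begin{equation}
q^\dagger Pq=\lambda\sum_j|q_j|^2e^{-i\zeta_j},
\label{range}
\end{equation}
so $\zeta_M\le\arg\lambda\le\zeta_1$. Since $\det P>0$, the sum of the arguments of the eigenvalues equals $\sum_j\zeta_j$ modulo $2\pi$. Deforming $P$ linearly to $I$ shows that the two sums are equal. If $w_k=0$, the same reasoning applies to the leading $k\times k$ block. Then $k$ of the arguments sum to $\zeta_1+\dots+\zeta_k$, which is impossible in $\Omega$.

(ii) \emph{The map is proper.} On the preimage in $\mathcal P$ of a compact set of polynomials with nonzero constant term, $\mathrm{Im}\tr DP=\sum_jp_j\sin\zeta_j$ is bounded and $\det P$ is bounded away from zero. This preimage is therefore compact. By (i), $\Phi^{-1}(\Omega)\cap\mathcal P$ is open in $\mathbb R^{2M-1}$, and $\Phi$ maps it properly to the connected set $\Omega$. Consequently the number of preimages has the same parity at all regular values in $\Omega$.

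(iii) \emph{The parity is odd.} The only preimage of $h=\prod_j(\lambda-e^{i\zeta_j})$ is $P=I$. Indeed, for $\lambda=e^{i\zeta_1}$ the imaginary part of Eq.~(\ref{range}) forces $q$ to lie along the first coordinate axis. Then $p_1=1$ and $w_1=0$, and we repeat the argument on the remaining block. By (ii), all preimages of polynomials near $h$ lie near $P=I$.

At $P=I$, first-order perturbation of the roots gives
\begin{equation}
d\ln\lambda_j=dp_j+\frac{dw_j}{e^{i(\zeta_j-\zeta_{j+1})}-1}+\frac{dw_{j-1}}{e^{i(\zeta_j-\zeta_{j-1})}-1},
\qquad
d\sum_{j\le k}\arg\lambda_j=-\frac12\cot\frac{\zeta_k-\zeta_{k+1}}2\,dw_k ,
\end{equation}
where terms in $w_0$ and $w_M$ are absent. The cotangents are positive. The changes in the arguments thus determine the $dw_k$, and the changes in the moduli then determine the $dp_j$. So the polynomial map $\Phi$ is a local diffeomorphism at $P=I$. It also sends the point $p_j=1$, $w_k=\epsilon$ into $\Omega$ for small $\epsilon>0$. The image of this point is a regular value with exactly one preimage. A point of $\Omega$ with no preimage would be a regular value of even parity, so there is no such point.

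(iv) \emph{General $\zeta$.} Fix a strictly decreasing list $\gamma\in(0,\pi)^M$ with mean $\bar\gamma$. Replace $\zeta_j$ by $(1-\epsilon)\zeta_j+\epsilon\gamma_j$ and $\psi_m$ by $(1-\epsilon)\psi_m+\epsilon\bar\gamma$, keeping the $|\lambda_m|$ fixed. The majorization becomes strict, and (i)--(iii) give a solution $P_\epsilon$. We show that $\mu=\max_jp_j$ stays bounded as $\epsilon\to0$.

Let $J$ be the nonempty set of indices for which the limiting $\zeta_j$ lies in $(0,\pi)$. The bound on $\mathrm{Im}\tr DP$ bounds $p_j$ for $j\in J$. The quantity
\begin{equation}
\mathrm{Re}\tr[(DP)^2]=\sum_jp_j^2\cos2\zeta_j+2\sum_kw_k\cos(\zeta_k+\zeta_{k+1})
\end{equation}
is also bounded. The indices in $J$ separate those with $\zeta_j\to\pi$ from those with $\zeta_j\to0$. Every term with no index in $J$ therefore has a cosine that tends to 1. The other terms are $O(1+\mu)$, since $w_k\le p_kp_{k+1}$. For large $\mu$ the right side is thus at least $\mu^2/2-O(\mu)$, so $\mu$ is bounded.

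A subsequence of the $P_\epsilon$ converges to a positive semidefinite $P$ for which $DP$ has the required eigenvalues. It is positive definite because $\det P=\prod_m|\lambda_m|>0$.\epf

We can now finish the proof of Theorem 1. If $\phi=0$, take $S=\diag(\prod_mb_m,1,\dots,1)$. Otherwise let $S_0$ be the matrix of Lemma 6 and $\zeta$ its list. Since $S_0\ne I$, between 1 and $2N$ of the $\zeta_j$ lie in $(0,\pi)$. Apply Lemma 7 with $\lambda_m=z_m^*-\omega$, and put
\begin{equation}
A=P^{1/2}DP^{1/2},\qquad H=\omega+\mathrm{Re}\,A,\qquad C=P^{1/2}\diag\big(\sqrt{2\sin\zeta_j}\big),
\end{equation}
where the real part is taken entry by entry. Delete or add zero columns so that $C$ has $2N$ columns. The matrices $H=H^T$ and $C$ are real, and $H-iCC^T/2=\omega+A^*$ has the eigenvalues $z_m$. The scattering matrix
\begin{equation}
S(\tilde\omega)=I-iC^T\left(\tilde\omega-H+\tfrac i2CC^T\right)^{-1}C
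\end{equation}
is symmetric, is unitary for real $\tilde\omega$, and tends to $I$ at infinity. Its residues have rank exactly one, because the $z_m$ are simple eigenvalues and $\det S=\prod_mb_m$.

At $\tilde\omega=\omega$ we have $S=I+iC^TP^{-1/2}DP^{-1/2}C$. This matrix is diagonal, and its entries other than 1 are $1+2ie^{i\zeta_j}\sin\zeta_j=e^{2i\zeta_j}$. It has the same eigenvalues as $S_0$, so $S_0=OS(\omega)O^T$ for a real orthogonal matrix $O$. The system $OS(\tilde\omega)O^T$ is lossless and reciprocal, has $t_\infty=0$, and has the angles $\phi$ at $\omega$. This proves Theorem 1.

The corresponding statement with direct transmission is false. Take $N=M=1$ and $|t_\infty|=1$. For a symmetric unitary $2\times2$ matrix, $t=-t^*\det S$, and here $\det S$ is a constant multiple of $b_1$. This forces $t=t_\infty(\omega-\omega_0)/(\omega-z_1)$ with real $\omega_0$, and passivity gives $\omega_0=\omega_1$. Hence $\phi_1=\pi/2-\theta_1$, whereas Eq.~(\ref{two}) allows the whole interval $[\pi/2-\theta_1,\pi/2]$.

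\section{Rotation of the Transmitted Speckle Pattern}

We finally prove Theorem 3. A dot now denotes $d/d\omega$. Since $\dot b_m/b_m=2\pi i\rho_m$, Eq.~(\ref{prod}) gives $\dot F=2\pi i\sum_m\rho_my_my_m^\dagger F$. The projector $\Pi=FF^\dagger$ therefore obeys $\dot\Pi=2\pi i\sum_m\rho_m[y_my_m^\dagger,\Pi]$. Its lower right block is $tt^\dagger$.

By Eq.~(\ref{fg}), $\binom0{U_j}=\sin\phi_j\,f_j+\cos\phi_j\,g_j$, while $\Pi f_j=f_j$ and $\Pi g_j=0$. First-order perturbation theory gives, for $j\ne n$,
\begin{equation}
U_j^\dagger\dot U_n=2\pi i\sum_m\rho_m\,
\frac{\cos\phi_j\sin\phi_n\,(g_j^\dagger y_m)(y_m^\dagger f_n)-\sin\phi_j\cos\phi_n\,(f_j^\dagger y_m)(y_m^\dagger g_n)}{\tau_n-\tau_j},
\label{rot}
\end{equation}
and $v_n^2=\sum_{j\ne n}|U_j^\dagger\dot U_n|^2$. Both trigonometric coefficients, divided by $|\tau_n-\tau_j|$, are at most $\kappa_n$. For each $y=y_m$, the fraction in Eq.~(\ref{rot}), regarded as a vector indexed by $j$, thus has norm at most
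\begin{equation}
\kappa_n\Big[|f_n^\dagger y|\Big(\sum_{j\ne n}|g_j^\dagger y|^2\Big)^{1/2}+|g_n^\dagger y|\Big(\sum_{j\ne n}|f_j^\dagger y|^2\Big)^{1/2}\Big]\le\frac{\kappa_n}2\|y\|^2\le\frac{\kappa_n}2 .
\end{equation}
Summing over the modes gives $v_n\le\pi\rho\kappa_n$.

To obtain equality, take any unitary $S_0$ with the prescribed transmission eigenvalues, and let $j$ attain the maximum in Eq.~(\ref{kappa}). Put $y=(g_j+f_n)/\sqrt2$ if $\tau_n>\tau_j$, and $y=(f_j+g_n)/\sqrt2$ otherwise. The lossless system
\begin{equation}
S(\tilde\omega)=\Big[I+\Big(\prod_m\frac{b_m(\tilde\omega)}{b_m(\omega)}-1\Big)yy^\dagger\Big]S_0
\end{equation}
has the prescribed poles, equals $S_0$ at $\omega$, and obeys $\dot F=2\pi i\rho\,yy^\dagger F$. Equation (\ref{rot}) then gives $v_n=\pi\rho\kappa_n$.

\end{document}
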